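\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amssymb,amsfonts,amsthm,amsmath,mathtools}
\usepackage[english]{babel}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Li}{\mathcal{L}^{\infty}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\bar}[1]{\overline{#1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}

\title{P\'olya urns with innovations and\\ color-dependent reinforcement}
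\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study a P\'olya urn on a general space of colors, in which a sampled ball of color $s$ is put back with $C$ copies and with a point process of new balls having intensity $a(s)\mu$. When the mean reinforcement $E_s(C)$ does not depend on $s$, Bertoin showed that the fluctuations follow the three regimes known for finitely many colors. We let $E_s(C)$ vary measurably with $s$, subject to a condition that prevents condensation, and we require only second moments. The three regimes persist, but a fourth one appears. If reinforcement is strong and its supremum is not attained, the fluctuations are stable with index in $(1,2)$, even when exactly one ball is added at each step. We also prove Gaussian and almost sure limit theorems for general unbalanced urns with a spectral gap.
\end{abstract}

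\noindent \emph{\textbf{Keywords:} P\'olya urn, innovation, empirical distribution, central limit theorem, stable law.}

\medskip

\noindent \emph{\textbf{AMS subject classifications:}} 60F05, 60G44, 60G52, 60J85.

\section{Introduction}

The fluctuations of an irreducible P\'olya urn with finitely many colors are governed by the ratio $\rho$ of the real part of the second eigenvalue of the mean replacement matrix to the first eigenvalue \cite{AK,Janson}. They are Gaussian when $\rho<1/2$, Gaussian with a logarithmic correction when $\rho=1/2$, and described by almost sure limits of martingales when $\rho>1/2$. Bertoin \cite{Ber} established the same trichotomy for urns with innovations, which generalize Simon's model \cite{Simon} and involve infinitely many colors, provided that all colors are reinforced at the same mean rate. Our purpose is to remove this proviso. It will turn out that the trichotomy is then incomplete.

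We keep the framework of \cite{Ber}. Colors belong to a Borel space $S$, and $\Li$ denotes the bounded measurable real functions on $S$. For a finite measure $\nu\neq0$, put $\nu(f)=\int f\,\dd\nu$ and $\bar\nu=\nu/\nu(\one)$. The urn starts from a finite counting measure $U_0\ne 0$. Given the first $n$ steps, one samples a color $s$ from $\bar U_n$, then a pair $(C,\xi)$ from a measurable kernel $P_s$, and sets
$$U_{n+1}=U_n+C\delta_s+\xi .$$
Here $C\in\{-1,0,1,\ldots\}$ is the number of copies, and the finite point process $\xi$ lists the innovations. As in \cite{Ber}, we always assume that $C+\xi(\one)\geq 0$, $P_s$-a.s. for every $s$, and that
\begin{equation}\label{E:mom}
\inf_{s\in S}P_s(C+\xi(\one)\geq1)>0,\qquad \sup_{s\in S}E_s\big((C+\xi(\one))^2\big)<\infty .
\end{equation}
The mean replacement operator on $\Li$ is
$$\cR f(s)\coloneqq E_s(Cf(s)+\xi(f)).$$

Our main result retains the hypothesis of \cite{Ber} on innovations: for some finite measure $\mu\neq 0$ and some measurable function $a$ bounded away from $0$ and $\infty$,
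\begin{equation}\label{E:inn}
E_s(\xi(f))=a(s)\mu(f),\qquad s\in S,\ f\in\Li .
\end{equation}
However, the function $c(s)\coloneqq E_s(C)$ is no longer required to be constant. Let $\kappa$ be its $\mu$-essential supremum and $S^*\coloneqq\{c=\kappa\}$. Under \eqref{E:inn}, a set of colors which is null for $\mu+U_0$ never shows up in the urn and may be discarded from $S$. We suppose that $c\leq\kappa$ for the initial balls, and hence without loss of generality on $S$. In place of the constancy of $c$, we ask only that
\begin{equation}\label{E:mal}
\mu\Big(\frac{a}{\kappa-c}\Big)\in(1,\infty],
\end{equation}
which is automatic when $\mu(S^*)>0$. There is then a unique $\lambda>\kappa$ with $\mu(a/(\lambda-c))=1$. Let $\pi$ be the probability measure proportional to $(\lambda-c)^{-1}\mu$, and let $h=a/(\lambda-c)$. Since $\cR f=cf+a\mu(f)$, we have
\begin{equation}\label{E:eig}
\cR h=\lambda h\quad\text{and}\quad \pi(\cR f)=\lambda\pi(f)\quad\text{for all }f\in\Li .
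\end{equation}
In particular $\lambda=\pi(\cR\one)>0$. The first order behavior is the expected one; see \cite{BCDR,DMM,MV} for closely related statements.

\begin{theorem}\label{T:LLN}
Assume \eqref{E:mom}, \eqref{E:inn} and \eqref{E:mal}. For every $f\in\Li$, we have $n^{-1}U_n(f)\to\lambda\pi(f)$ and $\bar U_n(f)\to\pi(f)$ almost surely.
\end{theorem}

Because $\bar U_n(f)-\pi(f)=U_n(f-\pi(f))/U_n(\one)$ and $U_n(\one)\sim\lambda n$, the study of fluctuations reduces to that of $U_n(f)$ when $\pi(f)=0$. For such a function, set
$$g_t\coloneqq\e^{t\cR}f,\qquad t\geq0 .$$
Let $\sigma$ have law $\pi$, let $(C,\xi)$ have law $P_\sigma$ given $\sigma$, and let $\tau$ be an independent exponential variable with rate $\lambda$. The Gaussian limits will be expressed in terms of
\begin{equation}\label{E:J}
J_f\coloneqq Cg_\tau(\sigma)+\xi(g_\tau).
\end{equation}

The new regime requires a little more notation. Call $f$ \emph{exceptional} if $\mu(g_t^2)=O(\e^{2\theta t})$ for some $\theta<\kappa$. If $f$ is not exceptional, put
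\begin{equation}\label{E:H}
\Phi(y)\coloneqq|y|\wedge y^2,\qquad H(x)\coloneqq\int_0^\infty\lambda\e^{-\lambda t}\mu\big(\Phi(g_t/x)\big)\,\dd t ,
\end{equation}
and define $b_n>0$ by $nH(b_n)=1$. In this regime only, we shall also need that for some constant $K$,
\begin{equation}\label{E:palm}
E_s\big(\xi(\one)\xi(F)\big)\leq K\mu(F)\qquad\text{for all $s\in S$ and all $F\geq0$ in $\Li$.}
\end{equation}
This holds when the number $\xi(\one)$ of innovations is bounded, and also when, given that number, their colors are i.i.d. with law $\bar\mu$.

\begin{theorem}\label{T:main}
Assume \eqref{E:mom}, \eqref{E:inn} and \eqref{E:mal}, and set $\rho\coloneqq\kappa/\lambda<1$. Let $f\in\Li$ with $\pi(f)=0$.
\begin{enumerate}
\item[(i)] If $\rho>1/2$ and $\mu(S^*)>0$, then $n^{-\rho}U_n(f)$ converges a.s. The limit is non-degenerate whenever $f/a$ is not $\mu$-a.e. constant on $S^*$.

\item[(ii)] If $\rho<1/2$, then $\E(J_f^2)<\infty$ and $n^{-1/2}U_n(f)$ converges in law to $\mathcal N(0,\E(J_f^2))$.

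\item[(iii)] If $\rho=1/2$ and $\E(J_f^2)=\infty$, then
$$\frac{U_n(f)}{\sqrt{n\,\E(J_f^2\wedge n)}}\quad\text{converges in law to }\mathcal N(0,1).$$
If $\rho=1/2$, $\E(J_f^2)<\infty$ and $U_0(S^*)=0$, the convergence in (ii) holds.

\item[(iv)] Let $\rho>1/2$, and suppose that $\mu(S^*)=0$, or more generally that $f/a$ is $\mu$-a.e. constant on $S^*$. Suppose also that $U_0(S^*)=0$, that \eqref{E:palm} holds, and that $f$ is not exceptional. Then $(b_n)$ varies regularly with index $\rho$, $b_n=o(n^\rho)$, and
$$\E\exp\big(\ii zU_n(f)/b_n\big)=\exp\big(-\gamma_nz^{1/\rho}\big)+o(1)\qquad\text{for every }z\geq0,$$
where $(\gamma_n)$ is a bounded complex sequence with $\liminf\re\gamma_n>0$. Thus $(U_n(f)/b_n)$ is tight, and each of its limit laws is non-degenerate and strictly stable with index $1/\rho\in(1,2)$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{R:main}
\begin{enumerate}
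\item[(i)] When $c$ is constant, $S^*=S$, $\pi=\bar\mu$ and $g_t=\e^{\kappa t}f$. Put
$$\varsigma^2(f)=\int_SE_s\big((Cf(s)+\xi(f))^2\big)\bar\mu(\dd s).$$
Then $\E(J_f^2)=\varsigma^2(f)/(1-2\rho)$ for $\rho<1/2$, and $\E(J_f^2\wedge n)/\log n\to\varsigma^2(f)$ for $\rho=1/2$. By the Cram\'er--Wold device, we recover \cite[Theorem 2]{Ber} without its hypothesis of a moment of order larger than $2$.\footnote{For $\rho=1/2$ and $\varsigma(f)=0$, apply Theorem \ref{T:gen}(iii) below with $b(x)^2=x\log(\e x)$. The variance (10) of \cite{Ber} equals $\varsigma^2(f)$ when $P_s$ does not depend on $s$. In general, the cross term and the dependence of $E_s(C^2)$ on $s$ have to be kept, as they are in the bracket computed in \cite[Section 3]{Ber}.}

\item[(ii)] Condition \eqref{E:mal} cannot be dropped. Suppose that the integral there is less than $1$ and that $U_0(S^*)=0$. If $\bar U_n(f)\to\pi(f)$ a.s. for some probability $\pi$ and all $f\in\Li$, then $n^{-1}U_n(f)\to\pi(\cR f)$, so $(\lambda-c)\pi=\pi(a)\mu$ with $\lambda=\pi(\cR\one)$. This forces $\lambda\geq\kappa$ and, as $\pi(S^*)=0$, also $\mu(a/(\lambda-c))=1$, which is absurd. So Theorem \ref{T:LLN} itself fails. This is the condensation phenomenon discovered by Kingman \cite{Kingman}. We do not treat the borderline case where the integral equals $1$.

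\item[(iii)] When $\mu(S^*)=0$, exceptional functions form a meager subset of $\{f\in\Li:\pi(f)=0\}$; see Section \ref{S:op}. For $\rho>1/2$ and $U_0(S^*)=0$, we show in Section \ref{S:mart} that they satisfy $U_n(f)=O(n^{\rho'})$ a.s. for some $\rho'<\rho$, but we do not classify their limits. If $\kappa$ is an isolated value of $c$ taken at a single color, every $f$ is exceptional, and Theorem \ref{T:gen} below is the appropriate tool.
\end{enumerate}
\end{remark}

No regularity is imposed on the distribution of $c$ near $\kappa$. In this generality $(\gamma_n)$ may fail to converge (Remark \ref{R:osc}), but it is given explicitly in \eqref{E:Psi} and can be computed in examples. Consider the following variant of Simon's model. Each new word receives a uniform label in $[0,1]$ and an independent copy of a random variable $p$ with values in $(0,\rho)$, where $\rho\in(1/2,1)$ is the essential supremum of $p$. The text starts with one word. At each step, a word is picked uniformly from the text. It is repeated with its own probability $p$, and otherwise a new word is written.

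\begin{corollary}\label{C:Simon}
Let $F_n$ be the empirical distribution function of the labels after $n$ steps, and for large $n$, define $\beta_n$ by $n\E(\beta_n^{-1/p})=\E(1/(1-p))$. In the sense of finite dimensional distributions,
$$\Big(\frac{n}{\beta_n}\big(F_n(x)-x\big)\Big)_{0\leq x\leq1}\ \Longrightarrow\ \big(\Sigma(x)-x\Sigma(1)\big)_{0\leq x\leq 1},$$
where $\Sigma$ is the centered stable L\'evy process without negative jumps whose L\'evy measure gives mass $\Gamma(1+1/\rho)y^{-1/\rho}$ to $(y,\infty)$.
\end{corollary}

For instance, $\beta_n$ has order $(n/\log n)^\rho$ when $p$ is uniform on $(0,\rho)$. This should be compared with the case $p\equiv\rho$ treated in \cite{BeKest}, where the normalization is $n^\rho$ and the limit is built from the earliest words of the text.

The first three parts of Theorem \ref{T:main} come from a result that does not use \eqref{E:inn} at all. We say that the urn has a \emph{spectral gap} if \eqref{E:eig} holds for some real $\lambda$, some probability $\pi$ and some $h\in\Li$ with $\inf h>0$, and if there are $\beta<\lambda$ and $K<\infty$ such that
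\begin{equation}\label{E:gap}
\|\e^{t\cR}f\|_\infty\leq K\e^{\beta t}\|f\|_\infty\qquad\text{whenever $t\geq0$ and $\pi(f)=0$.}
\end{equation}
We define $g_t$ and $J_f$ as before.

\begin{theorem}\label{T:gen}
Assume \eqref{E:mom} and a spectral gap.
\begin{enumerate}
\item[(i)] For every $f\in\Li$, $n^{-1}U_n(f)\to\lambda\pi(f)$ a.s.

\item[(ii)] Let $\pi(f)=0$ and $\theta\in(\lambda/2,\lambda)$. Suppose that the total variation of $t\mapsto\e^{-\theta t}g_t(s)$ on $\R_+$ is bounded uniformly in $s$, and write $g(s)$ for the limit as $t\to\infty$. Then $n^{-\theta/\lambda}U_n(f)$ converges a.s., and the limit is non-degenerate if $\pi(g^2)>0$.

\item[(iii)] Let $\pi(f)=0$, and let $b:[1,\infty)\to(0,\infty)$ be such that $b(x)^2/x$ is nondecreasing and slowly varying. Suppose that $g_t/b(\e^{\lambda t})$ is uniformly bounded and tends to $0$ pointwise. If the sum of $n$ independent copies of $J_f$, divided by $b(n)$, converges in law to $\mathcal N(0,v)$ for some $v\geq0$, then so does $U_n(f)/b(n)$.

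In particular, if $\beta<\lambda/2$, then $n^{-1/2}U_n(f)$ converges in law to $\mathcal N(0,\E(J_f^2))$ whenever $\pi(f)=0$.
\end{enumerate}
\end{theorem}

Let us now situate these results. Janson, Mailler and Villemonais \cite{JMV} obtained fluctuations for measure-valued P\'olya processes which are balanced and have moments of some order larger than $2$. They left open both the unbalanced case and the case of second moments. Theorem \ref{T:gen} lifts the two restrictions for integer replacements and bounded test functions; it does not cover their weighted spaces or general replacement measures. For non-local branching processes observed at deterministic times, Dean and Horton \cite{DH} proved a functional form of the trichotomy when the dominant part of the spectrum consists of finitely many eigenvalues of finite multiplicity. Central limit theorems in the small and critical regimes are also given in \cite{CZ}. For Crump--Mode--Jagers processes, see \cite{IKM} and its multitype extension \cite{KKM}. The Laplace transform of the reproduction intensity is required in \cite{IKM} to be finite below half the Malthusian parameter, which here amounts to $\rho<1/2$. So Theorem \ref{T:main}(ii) is in line with these works, whereas Theorem \ref{T:main}(iv) lies outside their scope.

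The closest precedents for the stable regime concern extremes. Dereich, Mailler and M\"orters \cite{DMM}, and then Mailler, M\"orters and Senkevich \cite{MMS}, showed under regularity assumptions on the fitness distribution that the largest family in a reinforced branching process has a Fr\'echet limit. Stable limits for sums of i.i.d. random exponentials were obtained in \cite{BBM}. In an urn, however, a large family also produces many innovations. Their effect on $U_n(f)$ has the same order as that of the family itself, and may offset it. We control this feedback through the spectral theory of rank one perturbations \cite[Chapter 11]{BSimon}.

Our route combines the Poisson subordination of \cite{Ber}, the branching embedding of \cite{AK}, and a linearization of the step size familiar from stochastic approximation. Section 2 collects facts about $\cR$ and the two time scales. Section \ref{S:mart} derives the almost sure results from martingale estimates. In Section \ref{S:semi}, we show that in the stable regime, $g_t$ concentrates on nearly maximal values of $c$ and $H$ varies regularly. The limits in law are established in Section \ref{S:law}.

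\section{Preliminaries}

The letter $K$ denotes finite constants which may change from line to line. Sums and products over the atoms of a counting measure take multiplicities into account.

\subsection{The replacement operator}\label{S:op}

Assume here \eqref{E:inn} and \eqref{E:mal}. Variation of constants gives, for $F\in\Li$,
\begin{equation}\label{E:duh}
\e^{t\cR}F=\e^{ct}F+a\int_0^t\e^{c(t-v)}\mu(\e^{v\cR}F)\,\dd v .
\end{equation}
Equip $L^2(\mu)$ with the scalar product $\langle F,G\rangle=\mu(FG/a)$. Then $\cR F=cF+\langle a,F\rangle a$, so $\cR$ is self-adjoint; let $\mathsf E$ be its spectral resolution. For real $z>\kappa$ with $z\neq\lambda$, the number $L(z)=\mu(a/(z-c))$ differs from $1$. Solving $(z-\cR)F=G$ then shows that $z-\cR$ is invertible, and that the measure $\nu(\dd y)\coloneqq\langle a,\mathsf E(\dd y)a\rangle$ satisfies
$$\int\frac{\nu(\dd y)}{z-y}=\frac{L(z)}{1-L(z)} .$$
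The spectrum is thus contained in $(-\infty,\kappa]\cup\{\lambda\}$. By \eqref{E:mal}, the right-hand side stays bounded as $z\downarrow\kappa$, and monotone convergence yields
\begin{equation}\label{E:nu}
\int\frac{\nu(\dd y)}{|\kappa-y|}<\infty,\qquad\text{and in particular }\nu(\{\kappa\})=0 .
\end{equation}

Now let $\pi(f)=0$. This means that $f$ is orthogonal to $h$, which spans the eigenspace of $\lambda$. The finite signed measure $\nu_f(\dd y)\coloneqq\langle a,\mathsf E(\dd y)f\rangle$ is therefore carried by $(-\infty,\kappa)$, and
\begin{equation}\label{E:m}
m(t)\coloneqq\mu(g_t)=\int\e^{yt}\nu_f(\dd y)=o(\e^{\kappa t}).
\end{equation}
Note also that $f$ is exceptional if and only if $\mathsf E((\theta,\kappa])f=0$ for some $\theta<\kappa$. If $\mu(S^*)=0$, then $\kappa$ lies in the essential spectrum of multiplication by $c$, hence in that of $\cR$ by Weyl's theorem. Each of the preceding conditions then defines a proper closed subspace of $\{f\in\Li:\pi(f)=0\}$, so that exceptional functions form a meager set.

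\begin{lemma}\label{L:semi}
Let $\pi(f)=0$.
\begin{enumerate}
\item[(i)] The bound \eqref{E:gap} holds with $\beta=\kappa$, and $\e^{-\kappa t}g_t\to0$ pointwise outside $S^*$.
\item[(ii)] If $\mu(S^*)>0$, the total variation of $t\mapsto\e^{-\kappa t}g_t(s)$ is bounded uniformly in $s$, and the limit is
$$g=\one_{S^*}\Big(f-\frac{\mu(f\one_{S^*})}{\mu(a\one_{S^*})}\,a\Big).$$
\item[(iii)] If $f$ is exceptional and $U_0(S^*)=0$, then after discarding a $(\mu+U_0)$-null set, $\|g_t\|_\infty=O(\e^{\theta't})$ for some $\theta'<\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\tilde m(t)=\e^{-\kappa t}m(t)$, so that by \eqref{E:duh},
\begin{equation}\label{E:duh2}
\e^{-\kappa t}g_t=\e^{(c-\kappa)t}f+a\int_0^t\e^{(c-\kappa)(t-v)}\tilde m(v)\,\dd v .
\end{equation}

(i) Let $k(t)=\pi(a\e^{(c-\kappa)t})$. Integrating \eqref{E:duh2} against $\pi$ and using $\pi(g_t)=0$, we get $|k*\tilde m|\leq\|f/a\|_\infty k$. The function $k/k(0)$ is the tail of a probability distribution on $(0,\infty]$, whose renewal measure $\varrho$ satisfies $\varrho*k\equiv k(0)$ on $\R_+$. Convolving the inequality with $\varrho$ gives
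$$\Big|\int_0^t\tilde m(v)\,\dd v\Big|\leq\|f/a\|_\infty,\qquad t\geq 0 .$$
After an integration by parts, the integral in \eqref{E:duh2} is thus at most $2\|f/a\|_\infty$ in absolute value. The pointwise convergence follows from \eqref{E:m}.

(ii) Since $(\cR-\kappa)\one_{S^*}=\mu(S^*)a$, the measure $\nu_f(\dd y)/(\kappa-y)$ has finite total variation. Hence $\tilde m$ is integrable, and the total variation of \eqref{E:duh2} is at most $|f|+2a\int_0^\infty|\tilde m|$. The limit is $\one_{S^*}(f+a\int_0^\infty\tilde m)$, and the constant is determined by $\pi(g)=0$.

(iii) We have $m(t)=O(\e^{\theta t})$, with $\theta$ as in the definition of exceptional functions. Choose $\theta'\in(\theta,\kappa)$ larger than the values of $c$ at the initial balls. On $\{c\leq\theta'\}$, the bound is clear from \eqref{E:duh}. On $\{c>\theta'\}$, $\e^{-ct}g_t$ converges to $f+a\int_0^\infty\e^{-cv}m(v)\dd v$, which vanishes $\mu$-a.e. by Fatou's lemma. Wherever it vanishes, $g_t=-a\int_t^\infty\e^{c(t-v)}m(v)\dd v$, and this is uniformly $O(\e^{\theta t})$.
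\end{proof}

\subsection{Poisson subordination and branching}

From now on and until the end of Section \ref{S:mart}, we assume only \eqref{E:mom} and a spectral gap. We may take $\beta\in(\lambda/2,\lambda)$ in \eqref{E:gap}, and we fix
$$0<\delta<1-\beta/\lambda<1/2 .$$
Since $\cR+\mathrm{Id}$ is a positive kernel, so is $\e^{t\cR}$, and comparison with $h$ gives $\e^{t\cR}\one\leq K\e^{\lambda t}$.

Let $N$ be a standard Poisson process independent of the urn, and set
$$X_u\coloneqq U_{N(u)},\qquad T(u)\coloneqq\int_0^u\frac{\dd v}{X_v(\one)},\qquad Z_{T(u)}\coloneqq X_u .$$
By \eqref{E:mom}, $U_n(\one)$ increases to $\infty$ and is $O(n)$ a.s., so $T$ is a bijection of $\R_+$. In the process $Z$, each ball is sampled at unit rate, independently of the others. So $Z$ is a branching process; let $(\cF_t)$ be its filtration. Localization and Gronwall's lemma give $\E(Z_t(\one)^2)\leq Z_0(\one)^2\e^{Kt}$.

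Under $P_s$, write $\Delta(F)=CF(s)+\xi(F)$ and $D=|C|+\xi(\one)$. Thus $|\Delta(F)|\leq D\|F\|_\infty$ and $\sup_sE_s(D^2)<\infty$. For $q\in(1,2]$, set
$$Q_qF(s)\coloneqq E_s(|\Delta(F)|^q).$$
If $t\mapsto F_t$ is continuously differentiable in $\Li$, Dynkin's formula shows that
\begin{equation}\label{E:dyn}
M_t=Z_t(F_t)-Z_0(F_0)-\int_0^tZ_v(\cR F_v+\partial_vF_v)\,\dd v
\end{equation}
is a square integrable martingale with bracket $\int_0^tZ_v(Q_2F_v)\dd v$. In particular $\E Z_t(F)=U_0(\e^{t\cR}F)$. Moreover $[M]^{q/2}$ is at most the sum of the $q$-th powers of the absolute jumps of $M$, so the Burkholder--Davis--Gundy inequality gives
\begin{equation}\label{E:bdg}
\E\sup_{v\leq t}|M_v|^q\leq K\int_0^t\E Z_v(Q_qF_v)\,\dd v .
\end{equation}

\section{Key martingales}\label{S:mart}

We begin with a maximal inequality.

\begin{lemma}\label{L:max}
Let $\theta>\lambda/2$. If $\|\e^{t\cR}F\|_\infty\leq B\e^{\theta t}$ for all $t\geq0$, then
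$$\E\sup_{v\leq t}|Z_v(F)|\leq KB\e^{\theta t},\qquad t\geq0,$$
with $K$ independent of $F$ and $B$. Further, $Z_t(F)=O(\e^{\theta't})$ a.s. for every $\theta'>\theta$.
\end{lemma}

\begin{proof}
Taking $F_v=\e^{(t-v)\cR}F$ in \eqref{E:dyn}, we get
$$\E(Z_t(F)^2)\leq KB^2\e^{2\theta t}+KB^2\int_0^t\e^{\lambda v}\e^{2\theta(t-v)}\dd v\leq KB^2\e^{2\theta t}.$$
The same bound holds for $\cR F$, because $\cR$ is bounded. Taking next $F_v\equiv F$,
\begin{equation}\label{E:sup}
\sup_{v\leq t}|Z_v(F)|\leq|U_0(F)|+\int_0^t|Z_v(\cR F)|\,\dd v+\sup_{v\leq t}|M_v|,
\end{equation}
and by \eqref{E:bdg}, the last term has mean at most $KB\e^{\lambda t/2}$. The almost sure bound follows from the Borel--Cantelli lemma along integer times.
\end{proof}

Next, let $g\in\Li$ satisfy $\cR g=\theta g$ with $\theta>\lambda/2$. By \eqref{E:dyn}, $W_t(g)\coloneqq\e^{-\theta t}Z_t(g)$ is a martingale bounded in $L^2(\P)$, and
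\begin{equation}\label{E:var}
\Var(W_\infty(g)\mid\cF_t)=\e^{-2\theta t}Z_t(V_g),\qquad V_g\coloneqq\int_0^\infty\e^{-2\theta v}\e^{v\cR}Q_2g\,\dd v\in\Li .
\end{equation}
For $g=h$, Chebyshev's inequality yields
$$\P(W_\infty(h)=0\mid\cF_t)\leq Z_t(V_h)/Z_t(h)^2\leq K/Z_t(\one)\longrightarrow0,$$
so $W_\infty(h)>0$ a.s. (this is the argument of \cite{Ber}).

\begin{corollary}\label{C:rate}
For every $F\in\Li$, almost surely as $u\to\infty$,
$$T(u)=\lambda^{-1}\log u+O(1),\quad \bar X_u(F)=\pi(F)+O(u^{-\delta}),\quad X_u(\one)=\lambda u+O(u^{1-\delta}).$$
If $\pi(f)=0$, then $n^{-1/2}(X_n(f)-U_n(f))\to0$ in probability.
\end{corollary}

\begin{proof}
Since $0<W_\infty(h)<\infty$, the process $\e^{-\lambda t}Z_t(\one)$ is a.s. bounded away from $0$ and $\infty$. The first estimate follows from $u=\int_0^{T(u)}Z_v(\one)\dd v$, and the second from Lemma \ref{L:max} applied to $F-\pi(F)$ with $\theta=\beta$. For the third, note that $X_u(\one)-\int_0^u\bar X_v(\cR\one)\dd v$ is a martingale with bracket $O(u)$, hence is $O(u^{1-\delta})$ a.s., and that $\pi(\cR\one)=\lambda$.

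Finally, $U_n(f)-\sum_{k<n}\bar U_k(\cR f)$ is a martingale whose increments have bounded variances, and $\bar U_k(\cR f)\to\lambda\pi(f)=0$ a.s. The last claim follows because $N$ is independent of the urn and $n^{-1/2}(N(n)-n)$ is tight.
\end{proof}

Corollary \ref{C:rate} proves Theorem \ref{T:gen}(i), and hence Theorem \ref{T:LLN} by Lemma \ref{L:semi}(i). Together with Lemmas \ref{L:semi}(iii) and \ref{L:max}, it also gives the bound for exceptional functions stated in Remark \ref{R:main}(iii).

For later use, set
$$\omega_u\coloneqq\frac1{X_u(\one)}-\frac1{\lambda u},$$
and let $\Omega_A$ be the event that for all $u\geq1$,
$$T(u)\leq\lambda^{-1}\log u+A,\qquad X_u(\one)\geq u/A,\qquad|\omega_u|\leq Au^{-1-\delta}.$$
Then $\P(\Omega_A)\to1$ as $A\to\infty$. We write $\E_A(\cdot)=\E(\cdot\,\one_{\Omega_A})$ and allow constants to depend on $A$. For $u\geq1$,
\begin{equation}\label{E:loc}
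\E_A|X_u(F)|\leq\E\sup\big\{|Z_v(F)|:v\leq\lambda^{-1}\log u+A\big\},
\end{equation}
and therefore, by Lemma \ref{L:max} and \eqref{E:gap},
\begin{equation}\label{E:unif}
\E_A|\bar X_u(F)-\pi(F)|\leq K\|F\|_\infty u^{-\delta}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:gen}(ii)]
Dominated convergence gives $\e^{v\cR}g=\e^{\theta v}g$ for all $v\geq 0$, so $\cR g=\theta g$. We first show that
\begin{equation}\label{E:as}
\e^{-\theta t}Z_t(f)\longrightarrow W_\infty(g)\qquad\text{a.s.}
\end{equation}
Replacing $f$ by $f-g$, we may suppose for this that $\tilde g_t\coloneqq\e^{-\theta t}g_t$ tends to $0$ pointwise. For an integer $k$ and a ball $s$ of $Z_k$, let $Z^s$ be the branching process stemming from this ball after time $k$, and put
$$Y_s(v)=\begin{cases}\e^{-\theta v}Z^s_v(f)&\text{if }0\leq v\leq1,\\ \e^{-\theta}Z^s_1(\tilde g_{v-1})&\text{if }v\geq1.\end{cases}$$
Given $\cF_k$, these processes are independent with means $\tilde g_v(s)$. Setting $I_k(v)=\e^{-\theta k}\sum_{s\in Z_k}(Y_s(v)-\tilde g_v(s))$, we have the telescoping sum
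$$\e^{-\theta t}Z_t(f)=\e^{-\theta j}Z_j(\tilde g_{t-j})+\sum_{j\leq k\leq t}I_k(t-k),\qquad t\geq j .$$
For each fixed integer $j$, the first term tends to $0$ as $t\to\infty$. It is therefore enough to check that $\sum_k\E\sup_v|I_k(v)|<\infty$.

Let $B_s$ be the sum of $|Y_s(0)|$ and the total variation of $Y_s$. Then $B_s\leq K(1+\sum D)$, where the sum runs over the draws in $Z^s$ before time $1$. The compensator of this sum, and the bracket of the compensated sum, are at most $KZ_1^s(\one)$. Hence $\E(B_s^2\mid\cF_k)\leq K$. Write $d=Z_k(\one)$ and $B=(\sum_sB_s^2)^{1/2}$. By the symmetrization inequality, we may replace $\sum_s(Y_s(v)-\tilde g_v(s))$ by $\sum_s\pm Y_s(v)$ with independent fair signs, at the cost of a factor $2$.

The path $v\mapsto(Y_s(v))_s$ stays in the Euclidean ball of radius $B$ in $\R^d$ and has $\ell^1$-variation at most $B\sqrt d$. Its range thus contains at most $\sqrt d+1$ points such that every other point of the range is within $\ell^1$-distance $B$ of one of them. By the maximal inequality for sub-Gaussian variables, the average of $\sup_v|\sum_s\pm Y_s(v)|$ over the signs is at most $B+B\sqrt{2\log(2\sqrt d+2)}$. Since $\E(B\mid\cF_k)\leq K\sqrt d$, we obtain for small $\eta>0$
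$$\E\sup_v|I_k(v)|\leq K\e^{-\theta k}\,\E\big(Z_k(\one)^{1/2+\eta}\big)\leq K\e^{(\lambda/2+\lambda\eta-\theta)k}.$$
This is summable, and \eqref{E:as} is proved.

If $t_n$ is the time of the $n$-th draw in $Z$, then $\e^{\lambda t_n}W_\infty(h)\sim U_n(h)\sim\lambda\pi(h)n$. Therefore
$$n^{-\theta/\lambda}U_n(f)\longrightarrow W_\infty(g)\big(\lambda\pi(h)/W_\infty(h)\big)^{\theta/\lambda}\qquad\text{a.s.}$$
Suppose that this limit is constant, so that $W_\infty(g)$ is a multiple of $W_\infty(h)^{\theta/\lambda}$. The inequality $|x^r-y^r|\leq y^{r-1}|x-y|$, valid for $x,y>0$ and $0<r<1$, together with \eqref{E:var} for $h$, gives
$$\Var(W_\infty(g)\mid\cF_t)\leq KW_t(h)^{2\theta/\lambda-2}\Var(W_\infty(h)\mid\cF_t)=O(\e^{-\lambda t})\quad\text{a.s.}$$
On the other hand $Q_2g\geq(\cR g)^2=\theta^2g^2$. If $\pi(g^2)>0$, then $\pi(V_g)>0$, and by \eqref{E:var} the left-hand side has exact order $\e^{(\lambda-2\theta)t}$. This contradicts $\theta<\lambda$.
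\end{proof}

Theorem \ref{T:main}(i) now follows from Lemma \ref{L:semi}(ii).

\section{Asymptotic behavior of the mean semigroup}\label{S:semi}

Throughout this section, we work under the assumptions of Theorem \ref{T:main}(iv) and put $\alpha=1/\rho=\lambda/\kappa\in(1,2)$. After discarding a null set, $f/a$ is constant on $S^*$, and $S^*$ is either empty or of positive $\mu$-measure. We write $\|\cdot\|_q$ for the norm of $L^q(\mu)$. Since $f$ is not exceptional, the spectral theorem gives $\|g_t\|_2=\e^{\kappa t+o(t)}$. From $\|g_t\|_2^2\leq\|g_t\|_\infty^{2-q}\|g_t\|_q^q$ and Lemma \ref{L:semi}(i), we deduce
\begin{equation}\label{E:growth}
\|g_t\|_q=\e^{\kappa t+o(t)},\qquad1\leq q\leq2 .
\end{equation}
The sets $S_\eps\coloneqq\{\kappa-\eps<c<\kappa\}$ satisfy $\mu(S_\eps)\to0$ as $\eps\to0$. The key point is that $g_t$ concentrates on them.

\begin{lemma}\label{L:conc}
For every $q\in(1,2]$ and $\eps>0$,
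$$|m(t)|+\sup_{s\notin S_\eps}|g_t(s)|=o(\|g_t\|_q)\qquad\text{as }t\to\infty .$$
\end{lemma}

\begin{proof}
For every continuously differentiable $G:\R\to\R$,
\begin{equation}\label{E:calc}
G(\cR)a=a\Big(G(c)+\int\frac{G(y)-G(c)}{y-c}\,\nu(\dd y)\Big)\qquad\mu\text{-a.e.}
\end{equation}
Indeed, for monomials this follows by induction from $\cR^{k+1}a=c\cR^ka+a\int y^k\nu(\dd y)$. The general case is obtained by polynomial approximation in $\mathcal C^1$ on a compact interval.

Fix a smooth function $\chi:\R\to[0,1]$ equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. For $0<\eta<\eps/4$, let $\chi_\eta(y)=\chi((y-\kappa)/\eta)$. Take for $G$ either $\chi_\eta$, or $G_x(y)=\chi_\eta(y)/(y-x)$ with $x\leq\kappa-\eps$. Then $|G|\leq K$ and $|G'|\leq K/\eta$, where $K$ depends on $\eps$ but not on $\eta$ or $x$. We claim that
$$\Big|\frac{G(y)-G(y')}{y-y'}\Big|\leq\frac{4K}{|\kappa-y|}\qquad\text{for all }y,y' .$$
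If $|\kappa-y|\leq4\eta$, this is the bound on $G'$. Otherwise $G$ vanishes near $y$, and either $G(y')=0$ or $|y-y'|\geq|\kappa-y|/2$.

By \eqref{E:calc} and \eqref{E:nu}, $G(\cR)a$ is thus essentially bounded, uniformly in $\eta$ and $x$. Also $\|G(\cR)a\|_2^2\leq K\nu([\kappa-2\eta,\kappa+2\eta])$, which tends to $0$ with $\eta$. So $G(\cR)a$ tends to $0$ in $L^{q/(q-1)}(\mu)$, uniformly in $x$, and H\"older's inequality gives
\begin{equation}\label{E:small}
\lim_{\eta\to0}\ \sup_{G,\,t}\ |\langle G(\cR)a,g_t\rangle|/\|g_t\|_q=0 .
\end{equation}
Now $\langle G(\cR)a,g_t\rangle=\int G(y)\e^{yt}\nu_f(\dd y)$. Splitting $\nu_f$ by means of $\chi_\eta$, we get from \eqref{E:m}
$$m(t)=\langle\chi_\eta(\cR)a,g_t\rangle+O(\e^{(\kappa-\eta)t}).$$
Similarly, by \eqref{E:duh}, uniformly over colors $s$ with $x=c(s)\leq\kappa-\eps$,
$$g_t(s)=\e^{xt}f(s)+a(s)\int\frac{\e^{yt}-\e^{xt}}{y-x}\nu_f(\dd y)=a(s)\langle G_x(\cR)a,g_t\rangle+O(t\e^{(\kappa-\eta)t}).$$
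In view of \eqref{E:growth} and \eqref{E:small}, this proves the claim for $m(t)$ and on $\{c\leq\kappa-\eps\}$.

Finally, if $S^*\neq\emptyset$, then $g_t/a$ is constant on $S^*$ by \eqref{E:duh}. Since $\pi(g_t)=0$, we have for any $\eps'>0$
$$\sup_{S^*}|g_t|\leq K\mu(|g_t|\one_{\{c<\kappa\}})\leq K\mu(S_{\eps'})^{1-1/q}\|g_t\|_q+o(\|g_t\|_q),$$
and it remains to let $\eps'\to0$.
\end{proof}

Fix now $q\in(1,\alpha)$. Lemma \ref{L:conc} with exponent $\alpha$, and H\"older's inequality on $S_\eps$, show that
\begin{equation}\label{E:inter}
\|g_t\|_q=o(\|g_t\|_\alpha).
\end{equation}
The lemma also shows that $(\cR-\kappa)g_t=(c-\kappa)g_t+am(t)$ has norm $o(\|g_t\|_q)$ in $L^q(\mu)$. The logarithmic derivative of the positive function $\e^{-\kappa t}\|g_t\|_q$ thus tends to $0$. So for every $\eta>0$, there is $K$ such that
\begin{equation}\label{E:potter}
\|g_{t+v}\|_q\leq K\e^{\kappa v+\eta|v|}\|g_t\|_q\qquad\text{for all }t\geq0,\ v\geq-t .
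\end{equation}

\begin{lemma}\label{L:negl}
As $x\to\infty$, $\E\Phi(\|g_\tau\|_q/x)=o(H(x))$. In particular $x^{-2}=o(H(x))$, and
\begin{equation}\label{E:d1}
\|g_{\lambda^{-1}\log n}\|_q=o(b_n).
\end{equation}
\end{lemma}

\begin{proof}
For large $x$, choose $t$ with $\|g_t\|_q=x$; then $t\to\infty$ with $x$. Take $\eta$ such that $\kappa+\eta<\lambda<2(\kappa-\eta)$. By \eqref{E:potter},
$$\E\Phi(\|g_\tau\|_q/x)\leq K\e^{-\lambda t}\int_\R\e^{-\lambda v}\Phi(\e^{\kappa v+\eta|v|})\,\dd v\leq K\e^{-\lambda t}.$$
We must therefore show that $\e^{\lambda t}H(x)\to\infty$.

For $0\leq v\leq t$, \eqref{E:potter} gives $|m(t-v)|\leq Kx$, and then \eqref{E:duh} gives
$$|g_t|\leq\e^{\kappa v}(|g_{t-v}|+Kx).$$
So there is a constant $K_0$ such that $|g_{t-v}|\geq x$ on the set $\{|g_t|\geq K_0x\e^{\kappa v}\}$. When $x$ is large, this set is empty for $v>t$, by Lemma \ref{L:semi}(i). It follows that
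$$\e^{\lambda t}H(x)\geq\int_0^\infty\lambda\e^{\lambda v}\mu\big(|g_t|\geq K_0x\e^{\kappa v}\big)\dd v\geq\Big(\frac{\|g_t\|_\alpha}{K_0\|g_t\|_q}\Big)^\alpha-\mu(\one),$$
which tends to $\infty$ by \eqref{E:inter}.

The second assertion holds because $\Phi(y/x)\geq x^{-2}\Phi(y)$ for $x\geq1$. For \eqref{E:d1}, take $x=b_n$, restrict the expectation to the event $\{\tau\geq\lambda^{-1}\log n\}$, which has probability $1/n=H(b_n)$, and use \eqref{E:potter}.
\end{proof}

Suppose that a family of functions $(k_t)$ satisfies, for every $\eps>0$, a bound of the form $|k_t|\leq\eps|g_t|+K_\eps\|g_t\|_q$ for all $t\geq 0$. Since $\Phi(y+y')\leq4\Phi(y)+4\Phi(y')$ and $\Phi(\eps y)\leq\eps\Phi(y)$ for $\eps\leq1$, Lemma \ref{L:negl} yields
\begin{equation}\label{E:negl}
\E\,\mu\big(\Phi(k_\tau/x)\big)=o(H(x)).
\end{equation}
By Lemma \ref{L:conc} and \eqref{E:potter}, this applies to $k_t=g_t\one_{\{c\leq\kappa/2\}}$ and, for fixed $v>0$, to
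\begin{equation}\label{E:shift}
k_t=g_{t+v}-\e^{\kappa v}g_t=(\e^{cv}-\e^{\kappa v})g_t+a\int_0^v\e^{c(v-r)}m(t+r)\,\dd r .
\end{equation}
We shall also use the function $\Theta(y)\coloneqq\e^{\ii y}-1-\ii y$. Both $\Phi$ and $\Theta$ have derivatives bounded by $2(1\wedge|y|)$. Hence $|\Theta|\leq2\Phi$ and, distinguishing whether or not $|y'|$ is a small fraction of $|y|$,
\begin{equation}\label{E:pert}
|\Phi(y+y')-\Phi(y)|+|\Theta(y+y')-\Theta(y)|\leq\eps\Phi(y)+K_\eps\Phi(y').
\end{equation}

\begin{corollary}\label{C:RV}
The function $H$ varies regularly at $\infty$ with index $-\alpha$, and $x^\alpha H(x)\to0$. Consequently $(b_n)$ varies regularly with index $\rho$, and $b_n=o(n^\rho)$.
\end{corollary}

\begin{proof}
For $v>0$, \eqref{E:negl}, \eqref{E:shift} and \eqref{E:pert} give
$$H(\e^{-\kappa v}x)=\E\,\mu\big(\Phi(g_{\tau+v}/x)\big)+o(H(x))=\e^{\lambda v}H(x)+O(x^{-2})+o(H(x)).$$
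This is regular variation, since $x^{-2}=o(H(x))$. Next, with $\tilde g_t=\e^{-\kappa t}g_t$ and $r=\kappa^{-1}\log x$,
$$x^\alpha H(x)=\int_{-r}^\infty\lambda\e^{-\lambda v}\mu\big(\Phi(\e^{\kappa v}\tilde g_{v+r})\big)\dd v .$$
By Lemma \ref{L:semi}, $\tilde g_t$ is uniformly bounded and tends to $0$ pointwise. Dominated convergence applies because $\kappa<\lambda<2\kappa$. The assertions on $b_n$ follow by inversion \cite[Section 1.5]{BGT}.
\end{proof}

\section{Gaussian and stable limits}\label{S:law}

\subsection{Approximate exponential martingales}

Both types of limits are obtained by the same device. Fix $z\in\R$ and $f$ with $\pi(f)=0$, and let $b$ stand for the relevant normalization, $b(n)$ or $b_n$. Omitting $n$ from the notation, we introduce the deterministic functions
$$y_u\coloneqq\frac zb\,g_{r(u)},\qquad\text{where }r(u)\coloneqq\lambda^{-1}\log(n/u),\quad0<u\leq n .$$
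Then $y_n=zf/b$ and $\partial_uy_u=-\cR y_u/(\lambda u)$. Observe also that if $u$ is uniform on $(0,n)$, then $r(u)$ has the law of $\tau$.

\begin{lemma}\label{L:exp}
For each $n$, let $(\Pi_u)_{1\leq u\leq n}$ be an adapted complex process with $|\Pi_u|\leq1$, such that
$$\Pi_u-\int_1^u\big(\Pi_v\,\pi(\psi_v)+\cE_v\big)\dd v$$
is a local martingale, where $(v,s)\mapsto\psi_v(s)$ is deterministic and bounded with $\re\psi_v\leq0$. If $\Pi_1\to1$ in probability and $\E_A\int_1^n|\cE_u|\dd u\to0$ for every $A$, then
$$\E\Pi_n=\exp\Big(\int_1^n\pi(\psi_u)\,\dd u\Big)+o(1).$$
\end{lemma}

\begin{proof}
The process $Y_u=\Pi_u\exp(\int_u^n\pi(\psi_v)\dd v)$ has modulus at most $1$, and its drift has modulus at most $|\cE_u|$. Stopping when $\int_1^u|\cE_v|\dd v$ reaches $\eps$, we get
$$|\E Y_n-\E Y_1|\leq\eps+2\,\P\Big(\int_1^n|\cE_u|\,\dd u\geq\eps\Big).$$
The last probability tends to $0$ because $\P(\Omega_A)\to1$.
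\end{proof}

\subsection{The Gaussian regimes}

\begin{proof}[Proof of Theorem \ref{T:gen}(iii)]
Take $\Pi_u=\exp(\ii X_u(y_u))$ and $\psi_u(s)=E_s\Theta(\Delta(y_u))$. Computing the drift of $\Pi$, we find that it has the form of Lemma \ref{L:exp}, with
$$\cE_u=\Pi_u\big(\bar X_u(\psi_u)-\pi(\psi_u)+\ii\,\omega_uX_u(\cR y_u)\big).$$
For $1\leq u\leq n$ and $t\geq0$, the assumptions on $b$ and Potter's bounds \cite[Theorem 1.5.6]{BGT} give
$$\|\e^{t\cR}y_u\|_\infty\leq K\frac{b(\e^{\lambda t}n/u)}{b(n)}\leq K\e^{\lambda(1+\delta)t/2}\,\frac{b(n/u)}{b(n)}\leq K\e^{\lambda(1+\delta)t/2}u^{-1/2}.$$
In particular $\|\psi_u\|_\infty\leq K/u$. Moreover $\E_A|X_u(\cR y_u)|\leq Ku^{\delta/2}$, by Lemma \ref{L:max} and \eqref{E:loc}. Using also \eqref{E:unif}, we obtain
$$\E_A|\cE_u|\leq Ku^{-1-\delta/2},\qquad\text{uniformly in }n.$$
For fixed $u>0$, $y_u$ tends to $0$ boundedly and pointwise as $n\to\infty$, and so do $\cR y_u$ and $\psi_u$. Hence $\Pi_1\to1$ a.s. and $\E_A|\cE_u|\to0$. By dominated convergence, Lemma \ref{L:exp} applies.

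For $u\leq1$, we have $|\psi_u|\leq K\|y_u\|_\infty\leq Ku^{-(1+\delta)/2}$, so $\int_0^1\pi(\psi_u)\dd u\to0$. The variable $J_f$ is integrable because $|J_f|\leq KDb(\e^{\lambda\tau})$, and it is centered because $\pi(\cR g_t)=0$. Therefore
$$\int_0^n\pi(\psi_u)\,\dd u=n\big(\E\e^{\ii zJ_f/b(n)}-1\big).$$
This converges to $-vz^2/2$ by the hypothesis on i.i.d. sums; see \cite[Section XVII.1]{Feller}. Thus $X_n(f)/b(n)$ converges in law to $\mathcal N(0,v)$, and by Corollary \ref{C:rate}, so does $U_n(f)/b(n)$.

If \eqref{E:gap} holds with some $\beta<\lambda/2$, then $|J_f|\leq KD\e^{\beta\tau}$ is square integrable, and all the hypotheses hold with $b(x)=\sqrt x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(ii) and (iii)]
Part (ii) follows from Lemma \ref{L:semi}(i). Let now $\kappa=\lambda/2$. The same lemma gives $|J_f|\leq KD\e^{\lambda\tau/2}$, and hence
$$\P(J_f^2>x)\leq K/x .$$
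So $\ell(x)=\E(J_f^2\wedge x)$ satisfies $0\leq\ell(xy)-\ell(x)\leq K\log y$ for $y\geq1$.

Suppose first that $\ell(\infty)=\infty$, and put $b(x)^2=x\ell(x)$. Then $\ell$ varies slowly, $\ell(b(n)^2)\sim\ell(n)$, and $\E(J_f^2;J_f^2\leq x)\sim\ell(x)$. By the classical criterion \cite[Section XVII.5]{Feller}, the centered variable $J_f$ is attracted to $\mathcal N(0,1)$ with norming $b(n)$. Since $g_t/b(\e^{\lambda t})\to0$ uniformly, Theorem \ref{T:gen}(iii) applies.

Suppose next that $\E(J_f^2)<\infty$ and $U_0(S^*)=0$. We take $b(x)=\sqrt x$, and have to check that $\e^{-\kappa t}g_t\to0$ outside a $(\mu+U_0)$-null set. This is Lemma \ref{L:semi}(i) if $\mu(S^*)=0$. Otherwise, Jensen's inequality gives
$$\E(J_f^2)\geq\lambda\int_0^\infty\pi\big((\e^{-\kappa t}\cR g_t)^2\big)\dd t .$$
The integrand converges to $\kappa^2\pi(g^2)$, with $g$ as in Lemma \ref{L:semi}(ii), so $g=0$ a.e.
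\end{proof}

\subsection{The stable regime}

We return to the setting of Section \ref{S:semi}. A single innovation may now have a macroscopic effect, so the random growth of its copies has to be built into $\Pi$.

If $c(s)>\kappa/2$, consider the Galton--Watson process in continuous time, started from one individual, in which each individual is replaced at unit rate by $C+1$ individuals, with $C$ distributed as under $P_s$. Let $\zeta_s$ be the limit of its size multiplied by $\e^{-c(s)t}$. This martingale limit has mean $1$ and variance $E_s(C^2)/c(s)\leq K$. Decomposing at the first replacement gives
\begin{equation}\label{E:fix}
\zeta_s\overset{\mathrm{law}}{=}\e^{-c(s)\tau'}\zeta_s',
\end{equation}
where $\zeta'_s$ is a sum of $C+1$ independent copies of $\zeta_s$, and $\tau'$ is an independent standard exponential variable. The characteristic function $\varphi_s$ of $\zeta_s$ therefore solves
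\begin{equation}\label{E:ode}
c(s)\,y\,\varphi_s'(y)=E_s\big(\varphi_s(y)^{C+1}\big)-\varphi_s(y).
\end{equation}
If $c(s)\leq\kappa/2$, we simply put $\zeta_s=1$ and $\varphi_s(y)=\e^{\ii y}$. In both cases, the bounds on the first two moments give
\begin{equation}\label{E:phi}
|\varphi_s(y)-1|\leq|y|,\quad|\varphi_s(y)-\e^{\ii y}|\leq Ky^2,\quad|\varphi_s'(y)-\ii\varphi_s(y)|\leq K(1\wedge|y|).
\end{equation}

Given $\xi=\sum_j\delta_{s_j}$, let $\xi^*=\sum_j\zeta_j\delta_{s_j}$, where the $\zeta_j$ are independent and distributed as the $\zeta_{s_j}$. Define
\begin{equation}\label{E:Psi}
\Psi_n(z)\coloneqq n\,\E\Theta\big(z\xi^*(g_\tau)/b_n\big),\qquad\gamma_n\coloneqq-\Psi_n(1),
\end{equation}
where $\xi$ and $\tau$ are as in \eqref{E:J}. We shall prove that $\exp\Psi_n$ approximates the characteristic function of $U_n(f)/b_n$. We first gather some estimates, in which $\hat\mu\coloneqq\mu+U_0$.

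\begin{lemma}\label{L:q}
For $F\in\Li$, $s\in S$ and $u\geq1$, the following bounds hold.
\begin{enumerate}
\item[(i)] $E_s\Phi(\xi(|F|))+E_s\Phi(\xi^*(|F|))\leq K\mu(\Phi(F))$.
\item[(ii)] $\E_AX_u(|F|)\leq Ku\,\hat\mu(|F|)$.
\item[(iii)] If $q\in(1,2)$, $\theta<\lambda/q$ and $\hat\mu(|\e^{t\cR}F|^q)^{1/q}\leq B\e^{\theta t}$ for all $t\geq0$, then $\E_A|X_u(F)|\leq KBu^{1/q}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Split $|F|$ into $F_1=|F|\one_{\{|F|\leq1\}}$ and $F_2=|F|\one_{\{|F|>1\}}$. Then $E_s\xi^*(F_2)=a(s)\mu(F_2)$. By the Cauchy--Schwarz inequality and \eqref{E:palm},
$$E_s(\xi^*(F_1)^2)\leq KE_s\big(\xi(\one)\xi(F_1^2)\big)\leq K\mu(F_1^2).$$
The same holds for $\xi$.

(ii) We may take $F\geq0$. Since $\pi$ and $\mu$ are comparable, $\mu(\e^{v\cR}F)\leq K\e^{\lambda v}\mu(F)$ by \eqref{E:eig}, and \eqref{E:duh} yields
\begin{equation}\label{E:mean}
\E Z_t(F)\leq K\e^{\lambda t}\hat\mu(F).
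\end{equation}
The supremum of $Z_v(F)$ over $v\leq t$ is at most $U_0(F)$ plus the sum of the absolute jumps. That sum has mean at most $K\int_0^t\E Z_v(F+\mu(F))\dd v\leq K\e^{\lambda t}\hat\mu(F)$. We conclude with \eqref{E:loc}.

(iii) For $G\in\Li$, we have $\xi(|G|)^q\leq\xi(\one)\xi(|G|^q)$, so \eqref{E:palm} gives $\hat\mu(Q_qG)\leq K\hat\mu(|G|^q)$. Take $F_v=\e^{(t-v)\cR}F$ in \eqref{E:dyn}. By \eqref{E:bdg} and \eqref{E:mean},
$$\E|Z_t(F)|^q\leq KB^q\e^{q\theta t}+KB^q\int_0^t\e^{\lambda v}\e^{q\theta(t-v)}\dd v\leq KB^q\e^{\lambda t}.$$
The same holds for $\cR F$, since $\cR$ is bounded on $L^q(\hat\mu)$. Now \eqref{E:sup} and \eqref{E:bdg} give $\E\sup_{v\leq t}|Z_v(F)|\leq KB\e^{\lambda t/q}$, and we use \eqref{E:loc} again.
\end{proof}

\begin{lemma}\label{L:transfer}
For every $z\in\R$, $\E\exp(\ii zU_n(f)/b_n)=\exp(\Psi_n(z))+o(1)$.
\end{lemma}

\begin{proof}
Choose $q\in(1,\alpha)$ and $\rho'\in(1/2,\rho)$ such that $q\rho'>1-\delta$. Set
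$$d_u=\|g_{r(u)}\|_q/b_n,\qquad\Lambda_u=\mu(\Phi(y_u)).$$
By \eqref{E:d1}, \eqref{E:potter} and the definition of $b_n$,
\begin{equation}\label{E:d}
d_1\to0,\qquad d_u\leq Kd_1u^{-\rho'}\ \text{ for }1\leq u\leq n,\qquad\int_0^n\Lambda_u\,\dd u\leq K .
\end{equation}
The initial balls lie outside $S_\eps$ for small $\eps$. By Lemma \ref{L:conc}, we thus have $|y_u|\leq Kd_u$ at these balls and on $\{c\leq\kappa/2\}$. In particular $\hat\mu(|y_u|^q)\leq Kd_u^q$.

We shall apply Lemma \ref{L:exp} with
$$w_u(s)=\varphi_s(y_u(s)),\qquad\Pi_u=\prod_{s\in X_u}w_u(s),\qquad\psi_u(s)=E_s\Theta(\xi^*(y_u)).$$
Lemma \ref{L:q}(i) gives $\|\psi_u\|_\infty\leq K\Lambda_u\leq Kd_u^q$. Let us drop the index $u$ from $w,y,\psi$. Write $w^\xi$ for the product of $w$ over the atoms of $\xi$, and $\Pi_u^s$ for the product defining $\Pi_u$ with the ball $s$ omitted. The drift of $\Pi$ is
$$\sum_{s\in X_u}\Pi_u^s\Big(\frac{E_s(w(s)^{C+1}w^\xi)-w(s)}{X_u(\one)}-\frac{\varphi_s'(y(s))\,\cR y(s)}{\lambda u}\Big).$$
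Using $\psi(s)=E_s(w^\xi)-1-\ii a(s)\mu(y)$ and $\cR y=cy+a\mu(y)$, we rewrite it as
\begin{equation}\label{E:drift}
\Pi_u\bar X_u(\psi)+\frac1{X_u(\one)}\sum_{s\in X_u}\Pi^s_u\,\Xi(s)+\omega_u\sum_{s\in X_u}\Pi_u^s\,\varphi_s'(y(s))\,\cR y(s),
\end{equation}
where
\begin{align*}
\Xi(s)={}&E_s\big(w(s)^{C+1}\big)-w(s)-c(s)y(s)\varphi_s'(y(s))\\
&+E_s\big((w(s)^{C+1}-w(s))(w^\xi-1)\big)\\
&+\big(\ii w(s)-\varphi_s'(y(s))\big)a(s)\mu(y).
\end{align*}

The first line vanishes if $c(s)>\kappa/2$, by \eqref{E:ode}. Otherwise it equals $w(s)E_s\Theta(Cy(s))$, which is $O(d_u^2)$. For the second line, \eqref{E:phi} gives $|w(s)^{C+1}-w(s)|\leq|Cy(s)|$ and $|w^\xi-1|^2\leq4\Phi(\xi(|y|))$. By the Cauchy--Schwarz inequality and Lemma \ref{L:q}(i), its modulus is at most $K|y(s)|\sqrt{\Lambda_u}$. The third line has modulus at most $K|y(s)|d_u$. Hence, by Lemma \ref{L:q}(ii),
$$\E_A\bar X_u(|\Xi|)\leq K\hat\mu(|\Xi|)\leq K\big(d_u^2+d_u\sqrt{\Lambda_u}\big).$$

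By \eqref{E:phi} again, the last sum in \eqref{E:drift} differs from $\ii\Pi_uX_u(\cR y)$ by at most $KX_u(|y|^{q-1}|\cR y|)$. Lemma \ref{L:q}(ii) and H\"older's inequality give
$$\E_AX_u(|y|^{q-1}|\cR y|)\leq Kud_u^q .$$
Furthermore, by \eqref{E:potter} and Lemma \ref{L:conc}, the function $F=\cR y$ fulfills the hypothesis of Lemma \ref{L:q}(iii) with $B=Kd_u$ and any $\theta\in(\kappa,\lambda/q)$. Thus $\E_A|X_u(\cR y)|\leq Kd_uu^{1/q}$.

Collecting these bounds and using \eqref{E:unif} for $\psi$, we see that the drift equals $\Pi_u\pi(\psi_u)+\cE_u$, with
$$\E_A|\cE_u|\leq K\Big(u^{-\delta}d_u^q+d_u^2+d_u\sqrt{\Lambda_u}+u^{1/q-1-\delta}d_u\Big).$$
By \eqref{E:d}, the integral of each term over $[1,n]$ tends to $0$. Indeed $\delta+q\rho'>1$, $2\rho'>1$ and $1/q-\rho'<\delta$, and the third term is handled by the Cauchy--Schwarz inequality. Also $\E_A|\Pi_1-1|\leq\E_AX_1(|y_1|)\leq Kd_1\to0$. So Lemma \ref{L:exp} applies.

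For $u\leq1$, \eqref{E:potter} gives $|\psi_u|\leq K\Lambda_u\leq Kd_u\leq Kd_1u^{-(1+\rho)/2}$. Therefore
$$\int_1^n\pi(\psi_u)\,\dd u=\int_0^n\pi(\psi_u)\,\dd u+o(1)=\Psi_n(z)+o(1).$$
Finally, $n=o(b_n^2)$ by Corollary \ref{C:RV}, so by \eqref{E:phi},
$$\E\big|\Pi_n-\exp(\ii zX_n(f)/b_n)\big|\leq K\E X_n(\one)/b_n^2\longrightarrow0 .$$
Corollary \ref{C:rate} allows us to replace $X_n(f)$ by $U_n(f)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(iv)]
The assertions on $b_n$ are in Corollary \ref{C:RV}, so it remains to analyze $\Psi_n$. By Lemma \ref{L:q}(i), $n\E\Phi(\xi^*(g_\tau)/b_n)$ is bounded, and hence so is $(\gamma_n)$. For $v>0$, the same lemma, \eqref{E:negl} and \eqref{E:shift} give
$$n\,\E\Phi\big(\xi^*(g_{\tau+v}-\e^{\kappa v}g_\tau)/b_n\big)\longrightarrow0 .$$
By \eqref{E:pert} and the lack of memory of $\tau$,
$$\Psi_n(\e^{\kappa v}z)=n\,\E\Theta\big(z\xi^*(g_{\tau+v})/b_n\big)+o(1)=\e^{\lambda v}\Psi_n(z)+O(n/b_n^2)+o(1).$$
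Thus $\Psi_n(z)=-\gamma_nz^\alpha+o(1)$ for every $z>0$, and Lemma \ref{L:transfer} gives the formula of the statement.

We now bound $\re\gamma_n$ from below. For $B>1$ and all $y$,
$$\Phi(y)\leq B^{-2}\Phi(By)+B\Phi(y/B)+B\one_{\{|y|>1/B\}}.$$
Let $S^n_t=\{|g_t|>b_n/B,\ c>\kappa/2\}$. We apply the inequality to $g_\tau/b_n$ on $\{c>\kappa/2\}$, and use \eqref{E:negl} on the complement. By the regular variation of $H$,
$$1\leq B^{\alpha-2}+B^{1-\alpha}+B\liminf_{n\to\infty}n\,\E\mu(S^n_\tau).$$
Fix $B$ so large that $B^{\alpha-2}+B^{1-\alpha}<1$. By the Cauchy--Schwarz inequality and \eqref{E:palm}, $P_s(\xi(S')\geq1)\geq\mu(S')/K$ for every measurable set $S'$. Hence
$$\liminf_{n\to\infty}n\,\P(\xi(S^n_\tau)\geq1)>0 .$$

Next let $c(s)>\kappa/2$. In \eqref{E:fix}, $\zeta_s'$ has mean at least $1$ and a bounded second moment, so $\P(\zeta_s'\geq1/2)\geq1/K$ by the Paley--Zygmund inequality. The independent factor $\e^{-c(s)\tau'}$ has a density bounded below on $[1/2,1]$, uniformly in $s$. Conditioning on $\zeta'_s$, we find $\eps>0$ such that $|\varphi_s(y)|\leq1-\eps$ whenever $c(s)>\kappa/2$ and $|y|>1/B$. Therefore
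$$\re\gamma_n\geq n\,\E\Big(1-\prod_{s\in\xi}|\varphi_s(g_\tau(s)/b_n)|\Big)\geq\eps n\,\P(\xi(S^n_\tau)\geq1),$$
and $\liminf\re\gamma_n>0$. The last assertion of the theorem follows from L\'evy's continuity theorem, applied along subsequences for which $\gamma_n$ converges.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:Simon}]
Colors are pairs $(p,x)\in(0,\rho)\times[0,1]$, and $\mu$ is the law of a new word. We have $c=p$ and $a=1-p$, so that $\lambda=1$, $\kappa=\rho$ and $\pi(a)=1/\E(1/(1-p))$. Conditions \eqref{E:mom}, \eqref{E:inn}, \eqref{E:mal} and \eqref{E:palm} hold.

Let $f(p,x)=G(x)$, where $G$ is bounded, $\int_0^1G=0$ and $\int_0^1G^2>0$. Then $g_t=\e^{pt}G(x)$, and $f$ is not exceptional. The variable $\xi^*(g_\tau)$ is centered. It equals $\zeta\e^{p\tau}G(x)$ with probability $\pi(a)$, and $0$ otherwise. When $p>\rho/2$, $\zeta$ is the limit of a Yule process, hence standard exponential.

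For $y\geq1$, $\P(\e^{p\tau}>y)=\E(y^{-1/p})$. This varies regularly with index $-\alpha$, since for every $\eps>0$ the values $p\leq\rho-\eps$ make a negligible contribution. By Breiman's lemma \cite{Breiman}, multiplication by an independent nonnegative variable having all moments multiplies such a tail asymptotically by the moment of order $\alpha$. Thus, for $y>0$,
$$n\,\P\big(\pm\xi^*(g_\tau)>y\beta_n\big)\longrightarrow\Gamma(1+\alpha)\,y^{-\alpha}\int_0^1(G^\pm(x))^\alpha\,\dd x .$$
The sum of $n$ independent copies of $\xi^*(g_\tau)$, divided by $\beta_n$, therefore converges in law to $\int_0^1G\,\dd\Sigma$. Breiman's lemma and Karamata's theorem also show that $H(y)/\E(y^{-1/p})$ has a limit in $(0,\infty)$, and hence so has $b_n/\beta_n$. By Lemma \ref{L:transfer}, $U_n(f)/\beta_n$ has the same limit in law as the i.i.d. sums. We conclude by taking for $G$ linear combinations of the functions $\one_{[0,x]}-x$.
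\end{proof}

\begin{remark}\label{R:osc}
Subsequences cannot be avoided in Theorem \ref{T:main}(iv). In the model above, let $p$ take values $p_k\uparrow\rho$ with probabilities $q_k>0$. If these decrease fast enough, there are $y_k\to\infty$ such that $\E(y_k^{-1/p})\sim q_ky_k^{-1/p_k}$. Take $f(p_k,x)=(-1)^kG(x)$, with $G$ as above and $\int_0^1(G^+)^\alpha\neq\int_0^1(G^-)^\alpha$. We still have $g_t=\e^{pt}f$. Along integers $n_k$ with $\beta_{n_k}\sim y_k$, the preceding computation gives the limit $\int_0^1G\,\dd\Sigma$ for even $k$ and $-\int_0^1G\,\dd\Sigma$ for odd $k$. These two laws have opposite non-zero skewness.
\end{remark}

\end{document}
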